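\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpazo,geometry,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\medskip}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SV}{\mathcal{SV}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\score}{\operatorname{sc}}

\title{Obvious manipulations of general voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study obvious manipulations of voting rules that may use agents' entire rankings. First, we characterize the rules with no obvious manipulation, by individuals or by groups, through vetoes over \emph{sets} of alternatives. Second, we determine the veto power that such rules can assign. With three or more alternatives, excluding individual obvious manipulations leaves every feasible distribution of veto power available. With four or more, the same is true for efficient rules, and one additional condition is necessary and sufficient to exclude obvious manipulations by groups. Third, we classify all scoring rules with fixed tie-breaking. They are all not obviously manipulable if and only if there are at least as many agents as alternatives, and in general the property is coNP-hard to decide. We also find exactly which qualified majorities are compatible with immunity to groups.
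\end{abstract}

\section{Introduction}

A voting rule turns the rankings submitted by a group of agents into one decision, and an agent may gain by submitting a ranking that is not her own. With unrestricted preferences over three or more alternatives, dictatorships are the only onto rules under which this never happens \citep{gibbard,satterthwaite}. \citet{troyan} propose to exclude only \emph{obvious} manipulations, those that improve the worst or the best outcome that an agent's report leaves possible. A rule with none is not obviously manipulable (NOM).

\citet{ab} characterize NOM among onto rules that are tops-only, that is, that use only each agent's favorite alternative. Their condition is that an agent who can veto an alternative does so exactly when she does not rank it first. \citet{abf} define rules that are not obviously manipulable by groups (NOMG) and extend the characterization to coalitions, again for tops-only rules.

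In this paper we drop both tops-onlyness and ontoness. Vetoes must then be defined on sets. We call the veto of a set strong if an alternative is excluded whenever it belongs to the set together with everything that the vetoers rank below it. Theorem \ref{th:main} shows that a rule is NOM if and only if all individual vetoes are strong and no agent vetoes her favorite attainable alternative. It also shows that a rule is NOMG if and only if the vetoes of all coalitions are strong.

That theorem has a short proof, but it does not say which systems of vetoes can occur. For efficient tops-only NOM rules very few can: either a single agent holds all the individual vetoes, or they all concern a single alternative \citep[Corollary 1]{ab}. Theorem \ref{th:power} answers the question for general rules. With at least three alternatives, \emph{every} distribution of veto power among coalitions that is generated by some onto mechanism is generated exactly by a NOM rule. This fails with two alternatives. With at least four, the rule can be taken efficient, and we also characterize the distributions generated by NOMG rules.

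We then turn to two applications. The first concerns scoring rules with a fixed tie-breaking order. \citet{aziz} settle the case of $k$-approval and give sufficient conditions for other scores, such as $n>1+s_1/(s_1-s_2)$, where $n$ is the number of agents and $s_1>s_2$ are the two highest scores. Theorem \ref{th:scoring} gives a necessary and sufficient condition for every score vector. It yields a sharp threshold that does not involve the scores: all scoring rules on $m$ alternatives are NOM if and only if $n\geq m$ (Corollary \ref{cor:threshold}). Below the threshold, no polynomial-time test exists unless P${}={}$NP (Theorem \ref{th:hard}).

The second application concerns majorities. \citet{abf} prove that, for $n,m\geq3$ and $(n,m)\neq(4,3)$, no NOMG rule always selects an alternative that a strict majority ranks first. Theorem \ref{th:majority} covers every quota: a NOMG rule can obey any $q$ agents who share a top if and only if $q>n(m-1)/m$.

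The three papers just discussed are the closest to ours. Worst-case behavior in voting goes back to \citet{moulinprud} and \citet{bd}. Our tools come from the theory of effectivity functions and their cores \citep{mp}. Monotonicity and superadditivity are known to characterize the effectivity functions of game forms \citep{peleg}. What Theorem \ref{th:power} adds is that rankings suffice as messages, for any number of agents, and that truthful reporting can be made immune to obvious manipulations. Its proof combines the uniform core \citep{ak,pp} with a modulo game, a standard device in implementation theory.

Section \ref{sec:prelim} sets up the model. Section \ref{sec:main} contains the two main theorems, and Section \ref{sec:app} the applications. Section \ref{sec:final} summarizes the results and states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

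There is a set $N=\{1,\ldots,n\}$ of \emph{agents} and a set $X$ of $m$ \emph{alternatives}, with $n,m\geq2$. Let $\PP$ be the set of strict preferences over $X$. For $P_i\in\PP$, we write $R_i$ for the associated weak preference and $t(P_i)$ for its \emph{top}. A \emph{coalition} is a non-empty set $S\subseteq N$, and it is \emph{proper} if $S\neq N$. A \emph{report} of $S$ is a list $P_S\in\PP^S$, and a \emph{profile} is a report of $N$. We write $i$ for $\{i\}$ in subscripts. For $x\in X$, let
\[
L(x,P_S)=\{y\in X: x\,R_i\,y\text{ for some }i\in S\}.
\]
The sets $L(x,P_i)$ are the \emph{bottom sets} of $P_i$.

A \emph{rule} is any function $f:\PP^n\longrightarrow X$. An alternative is \emph{efficient} at $P$ if no other is preferred to it by all agents, and $f$ is \emph{efficient} if it always selects such an alternative. The rule is \emph{tops-only} if it depends only on $(t(P_i))_{i\in N}$, and \emph{anonymous} if it is invariant under permutations of the agents.

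\subsection{Obvious manipulations}

The \emph{option set} of a report $P_S$ is
\[
O^f(P_S)=\{f(P_S,P_{-S}):P_{-S}\in\PP^{N\setminus S}\}.
\]

\begin{definition}[\citealp{troyan,abf}]
A report $P_S'$ is an \textbf{obvious manipulation} for $S$ at $P_S$ if one of the following holds:
\begin{enumerate}
\item[(W)] there is $x\in O^f(P_S)$ such that $y\,P_i\,x$ for all $y\in O^f(P_S')$ and all $i\in S$;
\item[(B)] there is $y\in O^f(P_S')$ such that $y\,P_i\,x$ for all $x\in O^f(P_S)$ and all $i\in S$.
\end{enumerate}
The rule is \textbf{NOM} if no single agent has an obvious manipulation, and \textbf{NOMG} if no coalition has one.
\end{definition}

For one agent, (W) says that the worst possible outcome improves and (B) that the best one does. Either condition makes the deviation profitable against some report of the others, so profitability need not be required separately.

\section{Main theorems}\label{sec:main}

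\subsection{Strong vetoes}

\begin{definition}
Coalition $S$ \textbf{vetoes $A\subseteq X$ via $P_S$} if $A\cap O^f(P_S)=\emptyset$.
\end{definition}

Let $\V^f_S$ be the family of sets that $S$ vetoes via some report. It is closed under taking subsets and does not contain $X$. The next example shows that the condition of \citet{ab} is too demanding outside tops-only rules.

\begin{example}
Let $m\geq3$, and fix $a\in X$ and an order on $X$. Let $f(P)$ be the first efficient alternative among those that every agent weakly prefers to $a$. Then $O^f(P_i)=\{x:x\,R_i\,a\}$, because the others can obtain any $x\neq a$ in this set by ranking $x$ first and $a$ second, and can obtain $a$ by ranking it first. Truth-telling leaves the top possible and guarantees $a$, while no report excludes $a$. Hence $f$ is NOM. Yet each agent can veto each $x\neq a$, and fails to do so when she ranks $x$ second and $a$ third.
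\end{example}

In the example, $x$ is spared only when something that the agent cannot veto lies below it. This suggests the following notion.

\begin{definition}
Coalition $S$ \textbf{strongly vetoes} $A\in\V^f_S$ if $x\notin O^f(P_S)$ for every report $P_S$ and every $x$ such that $L(x,P_S)\subseteq A$.
\end{definition}

Let $\SV^f_S$ be the family of sets that $S$ strongly vetoes. Since $\V_S^f$ is closed under subsets, $\SV^f_S=\V^f_S$ holds if and only if, for all $P_S$ and $x$,
\begin{equation}\label{eq:strong}
L(x,P_S)\in\V^f_S\ \Longrightarrow\ x\notin O^f(P_S).
\end{equation}

\begin{theorem}\label{th:main}
Let $f$ be any rule.
\begin{enumerate}[(i)]
\item $f$ is NOM if and only if, for each $i\in N$, $\SV^f_i=\V^f_i$ and every option set $O^f(P_i)$ contains the $P_i$-best alternative in the range of $f$.
\item $f$ is NOMG if and only if $\SV^f_S=\V^f_S$ for each coalition $S$.
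\item If $f$ is efficient, a given coalition $S$ has no obvious manipulation if and only if $\SV^f_S=\V^f_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
All members of $S$ prefer every element of $O^f(P_S')$ to $x$ exactly when $S$ vetoes $L(x,P_S)$ via $P_S'$. Therefore $S$ has a manipulation of type (W) if and only if \eqref{eq:strong} fails. It remains to deal with type (B).

(i) The union of the option sets of agent $i$ is the range of $f$. So she has a manipulation of type (B) at $P_i$ if and only if the $P_i$-best element of the range is missing from $O^f(P_i)$.

(ii) and (iii) Suppose that, at every profile $P$, no element of the range is preferred to $f(P)$ by all agents. Then (B) never holds. Indeed, given $y$ as in (B), complete $P_S$ to a profile at which all outsiders rank $y$ first. The outcome lies in $O^f(P_S)$, so it differs from $y$ and every agent prefers $y$ to it, a contradiction.

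The supposition holds if $f$ is efficient, which proves (iii). It also holds if $\SV^f_N=\V^f_N$: when all agents prefer an element $y$ of the range to $x$, we have $L(x,P)\subseteq X\setminus\{y\}\in\V^f_N$, so $f(P)\neq x$. This proves (ii).
\end{proof}

In the language of \citet{mp}, part (ii) says that the NOMG rules are those that always select from the core of their own effectivity function. The tops-only conditions follow at once.

\begin{corollary}\label{cor:tops}
Let $f$ be tops-only. Then $\SV^f_S=\V^f_S$ if and only if every alternative $x$ with $\{x\}\in\V_S^f$ is vetoed via every report of $S$ in which no member ranks $x$ first.
\end{corollary}

\begin{proof}
($\Longrightarrow$) Move $x$ to the last position of every member. The option set does not change, and \eqref{eq:strong} applies with $L(x,P_S)=\{x\}$.

\noindent($\Longleftarrow$) If $L(x,P_S)\in\V^f_S$, then $\{x\}\in\V^f_S$ and $L(x,P_S)\neq X$. Hence no member ranks $x$ first, and $x$ is vetoed via $P_S$.
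\end{proof}

For onto rules, Corollary \ref{cor:tops} and part (i) give Theorem 1 of \citet{ab}. Corollary \ref{cor:tops} and part (iii) give the characterization of \citet{abf} for efficient tops-only rules.

\subsection{Attainable veto power}

We now prescribe the vetoes and look for the rule.

\begin{definition}
A \textbf{veto structure} $\V$ assigns to each coalition $S$ a family $\V_S$ of subsets of $X$, with $\emptyset\in\V_S$, such that:
\begin{enumerate}
\item[(V1)] $\V_N$ consists of all subsets of $X$ other than $X$;
\item[(V2)] if $A\in\V_S$, $A'\subseteq A$ and $S\subseteq S'$, then $A'\in\V_{S'}$;
\item[(V3)] if $A\in\V_S$, $A'\in\V_{S'}$ and $S\cap S'=\emptyset$, then $A\cup A'\in\V_{S\cup S'}$.
\end{enumerate}
\end{definition}

These conditions are unavoidable. The sets that coalitions can veto under any onto rule, or under any onto mechanism with arbitrary messages, satisfy them. Given $\V$ and a report $P_S$, let
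\[
D(P_S)=\{x\in X: L(x,P_T)\in\V_T\text{ for some coalition }T\subseteq S\}.
\]
This is the set of alternatives to which some part of $S$ can object. Call $\V$ \emph{closed} if $D(P_S)\in\V_S$ for all $S$ and $P_S$. For $S=N$, this says that the core $X\setminus D(P)$ is non-empty.

\begin{theorem}\label{th:power}
Let $\V$ be a veto structure.
\begin{enumerate}[(i)]
\item If $m\geq3$, there is an onto NOM rule $f$ with $\V^f=\V$. If $m\geq4$, it can be taken efficient.
\item If $m\geq4$, there is a NOMG rule $f$ with $\V^f=\V$ if and only if $\V$ is closed.
\end{enumerate}
If $m\geq4$ and $\V_S$ depends only on $|S|$, these rules can also be taken anonymous.
\end{theorem}

Two lemmas prepare the proof. Say that a coalition $T$ \emph{rejects} $A$ at $P_T$ if $A\in\V_T$ and $A$ is a bottom set of every member of $T$. Let $U(P_S)$ be the union of all sets rejected by coalitions $T\subseteq S$. The set $X\setminus U(P)$ is the uniform core, and the first lemma is the known argument for its non-emptiness \citep[see][]{ak,pp}.

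\begin{lemma}\label{lem:uniform}
$U(P_S)\in\V_S$ for each $S$ and each $P_S$.
\end{lemma}

\begin{proof}
Consider the inclusion-maximal rejected sets, and choose for each a coalition $T\subseteq S$ that rejects it. Two bottom sets of one preference are nested, so these coalitions are pairwise disjoint. Now apply (V3) and (V2).
\end{proof}

\begin{lemma}\label{lem:realize}
Suppose that each report $P_S$ is assigned a set $Z(P_S)\in\V_S$ so that:
\begin{enumerate}[(a)]
\item $Z(P_S)\subseteq Z(P)$ whenever the profile $P$ extends $P_S$;
\item every $A\in\V_S$ is contained in $Z(P_S)$ for some $P_S$.
\end{enumerate}
Let $f$ be a rule such that $f(P)\notin Z(P)$ for all $P$, and
\begin{equation}\label{eq:reach}
X\setminus Z(P_S)\subseteq O^f(P_S)\quad\text{for each proper }S\text{ and each }P_S.
\end{equation}
Then $f$ is onto, $\V^f=\V$, and $S$ vetoes $Z(P_S)$ via $P_S$.
\end{lemma}

\begin{proof}
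The last assertion follows from (a). With (b), it gives $\V_S\subseteq\V^f_S$. By (V1), $f$ is onto and $\V^f_N=\V_N$. If $S$ is proper, \eqref{eq:reach} shows that a set vetoed via $P_S$ lies within $Z(P_S)$, so it belongs to $\V_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
Suppose first that $f$ is NOMG and $\V^f=\V$. If $x\in D(P_S)$ because of $T\subseteq S$, then $x\notin O^f(P_T)\supseteq O^f(P_S)$ by Theorem \ref{th:main}. Thus $S$ vetoes $D(P_S)$ via $P_S$, and $\V$ is closed. We now construct the rules. Identify $X$ with $\mathbb{Z}_m$.

\medskip\noindent\textbf{Case 1: $m\geq4$.} Take $Z=U$ for part (i) and $Z=D$ for part (ii). Then $Z(P_S)\in\V_S$, by Lemma \ref{lem:uniform} or by closedness. Condition (a) is immediate. Condition (b) follows by letting all members of $S$ rank $A$ below $X\setminus A$. Both choices of $Z$ have two further properties.

First, if $x\notin Z(P_S)$ and all outsiders rank $x$ first, then $x\notin Z(P)$. The reason is that $X$ is the only bottom set of an outsider that contains $x$, and $X$ belongs to no $\V_T$.

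Second, if $x\notin Z(P)$ and all agents prefer $y$ to $x$, then $y\notin Z(P)$. Since $Z(P)\neq X$, the set $G(P)$ of efficient alternatives outside $Z(P)$ is therefore non-empty.

Each alternative is the top of $(m-1)!\geq m$ preferences. So there is a map $c:\PP\longrightarrow\mathbb{Z}_m$ that takes every value on the preferences with any given top. Let $\sigma(P)=\sum_{i\in N}c(P_i)$ and, for a fixed order on $X$, define
\[
f(P)=\begin{cases}\sigma(P)&\text{if }\sigma(P)\in G(P),\\ \text{the first element of }G(P)&\text{otherwise.}\end{cases}
\]
This rule is efficient, and it is anonymous if $\V_S$ depends only on $|S|$.

To check \eqref{eq:reach}, let $S$ be proper and $x\notin Z(P_S)$. Let all outsiders rank $x$ first, with one of them choosing her preference so that $\sigma(P)=x$. Then $x$ is efficient and $x\notin Z(P)$, so $f(P)=x$. Lemma \ref{lem:realize} gives $\V^f=\V$.

If $Z=U$, then $L(x,P_i)\in\V_i$ implies $x\in U(P_i)$, so \eqref{eq:strong} holds for each agent. If $Z=D$, it holds for each coalition by the definition of $D$. By Theorem \ref{th:main}, $f$ is NOM in the first case and NOMG in the second.

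\medskip\noindent\textbf{Case 2: $m=3$, part (i).} Only two preferences have a given top, so a third one must sometimes be used to adjust $\sigma$. We write preferences as words, from best to worst.

Say that agent $i$ \emph{can force} $y$ if $X\setminus\{y\}\in\V_i$, and call her \emph{exceptional} if she can force exactly two alternatives. By (V3), distinct agents cannot force distinct alternatives, so at most one agent is exceptional. Let $d$ be that agent if there is one, and let $d=1$ otherwise.

For each $i$ and $y$, choose a preference $\varphi_i(y)$ with top $y$, subject to the following requirement.
\begin{quote}
$(\ast)$ If $i$ is not exceptional and cannot force $x$, then there is $y\neq x$ such that $i$ cannot force $y$ and $\varphi_i(y)$ ranks $x$ last.
\end{quote}
If $i$ can force nothing, take $\varphi_i(y)=(y,y+1,y+2)$. If she can force only $z$, take $\varphi_i(x)=xzy$ and $\varphi_i(y)=yzx$ for the other two alternatives $x$ and $y$. In the remaining cases $(\ast)$ is vacuous.

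Define $Z$ like $U$, with one restriction: a rejection of $X\setminus\{y\}$ by a coalition $T$ with $|T|\geq2$ counts only if $P_i=\varphi_i(y)$ for all $i\in T$. Then $Z(P_S)\subseteq U(P_S)$, so $Z(P_S)\in\V_S$. Conditions (a) and (b) still hold. Let $-c(P_i)$ be the second-ranked alternative of $P_i$, let $\sigma(P)=\sum_i c(P_i)$, and define
\[
f(P)=\begin{cases}\sigma(P)&\text{if }\sigma(P)\notin Z(P),\\ \text{the $P_d$-best element of }X\setminus Z(P)&\text{otherwise.}\end{cases}
\]

To check \eqref{eq:reach}, let $S$ be proper and $x\notin Z(P_S)$. Pick $j\notin S$ and let all other outsiders rank $x$ first, so that $x\notin Z(P_{-j})$. Write $X=\{x,y,z\}$. There are three possibilities.
\begin{enumerate}
\item \emph{Agent $j$ can force $x$.} If she ranks $x$ first, then $Z(P)=\{y,z\}$ and $f(P)=x$.

\item \emph{Agent $j$ cannot force $x$ and is not exceptional.} Take $y$ as in $(\ast)$. The preferences $xyz$, $xzy$ and $yxz$ have distinct values of $c$, so one of them gives $\sigma(P)=x$. None of them puts $x$ in $Z(P)$. Indeed, this would require a rejection by a coalition $T$ containing $j$, hence $P_j=yxz$ and a rejection of $X\setminus\{y\}$. We cannot have $T=\{j\}$, since $j$ cannot force $y$. A rejection with $|T|\geq2$ does not count, since $P_j\neq\varphi_j(y)$. Thus $f(P)=x$.

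\item \emph{Agent $j=d$ can force $y$ and $z$ but not $x$.} Then $\{y\},\{z\}\in\V_d$. When she reports $xyz$ or $xzy$, the set $Z(P)$ contains her last alternative and does not contain $x$. So $f(P)=x$ unless $\sigma(P)$ is her second alternative. If $\sigma(P)=y$ when she reports $xyz$, then reporting $xzy$ gives $\sigma(P)=2y-z=x$ in $\mathbb{Z}_3$. Hence one of the two reports yields $x$.
\end{enumerate}
By Lemma \ref{lem:realize}, $f$ is onto and $\V^f=\V$. Rejections by single agents always count, so \eqref{eq:strong} holds for each agent. Also $t(P_i)\notin Z(P_i)$, so $t(P_i)\in O^f(P_i)$ by \eqref{eq:reach}. By Theorem \ref{th:main}, $f$ is NOM.
\end{proof}

\begin{remark}
The bound $m\geq3$ in part (i) is sharp for every $n$. Let $X=\{a,b\}$. Consider the veto structure in which only $N$ vetoes $\{a\}$, and only $N$ and $N\setminus\{n\}$ veto $\{b\}$. Suppose that a rule generates it. Since $N\setminus\{1\}$ vetoes nothing, changing the report of agent $1$ always changes the outcome. Some report of $N\setminus\{n\}$ vetoes $\{b\}$. Changing agent $1$'s preference in that report gives one that vetoes $\{a\}$, a contradiction.
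\end{remark}

If only individual vetoes are prescribed, efficiency is available with three alternatives as well.

\begin{corollary}\label{cor:individual}
Let $m\geq3$, and let $\K_1,\ldots,\K_n$ be non-empty families of subsets of $X$, each closed under subsets. There is an efficient NOM rule with $\V^f_i=\K_i$ for all $i$ if and only if $A_1\cup\cdots\cup A_n\neq X$ whenever $A_i\in\K_i$ for all $i$.
\end{corollary}

\begin{proof}
($\Longrightarrow$) This follows from (V3) and (V1).

\noindent($\Longleftarrow$) Let $Z_i(P_i)$ be the largest bottom set of $P_i$ in $\K_i$, or $\emptyset$ if there is none. The set $Y(P)=X\setminus\bigcup_i Z_i(P_i)$ is non-empty. Label the preferences with $0$ and $1$ so that each top occurs with both labels. Let $f(P)$ be the best element of $Y(P)$ for agent $1$ if the labels have an even sum, and for agent $2$ otherwise. An alternative that all agents prefer to an element of $Y(P)$ also lies in $Y(P)$, so $f$ is efficient.

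If $x\notin Z_i(P_i)$, the other agents obtain $x$ by ranking it first and setting the parity so that the chooser is not $i$. Thus $O^f(P_i)=X\setminus Z_i(P_i)$. It follows that $\V^f_i=\K_i$ and that \eqref{eq:strong} holds for $i$. Theorem \ref{th:main} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

We apply Theorem \ref{th:main} to individual manipulations of scoring rules in Subsection \ref{sub:scoring}, and to group manipulations under qualified majorities in Subsection \ref{sub:majority}.

\subsection{Scoring Rules}\label{sub:scoring}

Fix a priority order on $X$ and scores $s_1\geq\cdots\geq s_m$ with $s_1>s_m$. Each agent gives $s_j$ points to the alternative in her $j$-th position, and $\score(x,P)$ is the total received by $x$. The \emph{scoring rule} $f^s$ selects the alternative of highest priority among those with maximal total. We write $O^s$ for its option sets.

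\subsubsection{Characterization}

Let $P_i$ rank $x_1,\ldots,x_m$ in this order. The \emph{margin} of position $j$ is
\[
\mu_j=\max_{P_{-i}}\ \min_{k\neq j}\ \big[\score(x_j,P)-\score(x_k,P)\big].
\]
Let $\HH$ be the family of sets $H\subseteq\{1,\ldots,m-1\}$ for which some $P_{-i}$ gives $\score(x_m,P)\geq\score(x_k,P)$ for all $k$, with strict inequality for $k\in H$. Call $\HH$ \emph{symmetric} if membership in it depends only on $|H|$. The margins and $\HH$ depend only on $s$ and $n$.

\begin{theorem}\label{th:scoring}
The rule $f^s$ is NOM if and only if either
\begin{enumerate}[(i)]
\item $\mu_j\neq0$ for every $j$, or
\item $\mu_m=0$ and $\HH$ is symmetric.
\end{enumerate}
In particular, the answer does not depend on the priority order.
\end{theorem}

We first record how margins determine option sets.

\begin{remark}\label{rem:margin}
Moving $x_j$ to the top of a ranking neither lowers its total nor raises any other. So in computing $\mu_j$, and $\HH$ when $j=m$, we may assume that all agents other than $i$ rank $x_j$ first. We have $x_j\in O^s(P_i)$ if $\mu_j>0$, and $x_j\notin O^s(P_i)$ if $\mu_j<0$. If $\mu_j=0$, then $x_j$ is an option when it has the highest priority, and is not one when it has the lowest. Finally, $x_m\in O^s(P_i)$ if and only if the positions of the alternatives with higher priority than $x_m$ form a set in $\HH$.
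\end{remark}

\begin{lemma}\label{lem:margin}
We have $\mu_1\geq0$, and $\mu_j\geq\mu_k+s_j-s_k$ whenever $s_j\geq s_k$.
\end{lemma}

\begin{proof}
A unanimous profile gives $\mu_1\geq0$. Take a profile attaining $\mu_k$, and exchange $x_j$ and $x_k$ in agent $i$'s ranking. Then $x_k$ occupies position $j$, its total rises by $s_j-s_k$, and no other total rises.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scoring}]
($\Longleftarrow$) Under either condition Lemma \ref{lem:margin} gives $\mu_1>0$, so the top is always an option. By Theorem \ref{th:main}, it suffices to check \eqref{eq:strong}. Suppose that $i$ vetoes $L(x,P_i)$ via $P_i'$.

Under (i), there is $r$ such that every option set consists of the first $r$ alternatives of the report. Hence $|L(x,P_i)|\leq m-r$. So $x$ is not among the first $r$ alternatives of $P_i$, and $x\notin O^s(P_i)$.

Under (ii), let $p$ be the first position with $s_p=s_m$. Earlier positions have positive margins, so $L(x,P_i)$ lies within positions $p,\ldots,m$ of $P_i'$. In particular $|L(x,P_i)|\leq m-p+1$. Thus $x$ occupies one of the positions $p,\ldots,m$ in both $P_i$ and $P_i'$. Permuting these positions changes no total, so we may assume that $x$ is last in both. By Remark \ref{rem:margin} and the symmetry of $\HH$, $x\notin O^s(P_i')$ implies $x\notin O^s(P_i)$.

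\noindent($\Longrightarrow$) Suppose that (i) and (ii) both fail. Let $j$ be the last position with $\mu_j=0$. There are two cases.
\begin{enumerate}
\item \textbf{$j<m$.} All later margins are negative. Let $P_i$ place the highest-priority alternative $x$ in position $j$ and the lowest-priority alternative in position $m$. Let $P_i'$ exchange these two. By Remark \ref{rem:margin}, $x\in O^s(P_i)$, while $i$ vetoes $L(x,P_i)$ via $P_i'$.

\item \textbf{$j=m$.} There are $H\in\HH$ and $H'\notin\HH$ of the same size. Let $x$ have exactly $|H|$ alternatives of higher priority. Let $P_i$ and $P_i'$ rank $x$ last and place those alternatives in the positions $H$ and $H'$, respectively. Then $x\in O^s(P_i)$, while $i$ vetoes $L(x,P_i)=\{x\}$ via $P_i'$.
\end{enumerate}
In each case \eqref{eq:strong} fails, so $f^s$ is not NOM.
\end{proof}

From now on it is convenient to call $\ell_j=s_1-s_j$ the \emph{loss} of position $j$. Maximizing the total score is the same as minimizing the total loss.

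\begin{corollary}\label{cor:threshold}
All scoring rules are NOM if and only if $n\geq m$. Moreover, for any $n\geq3$ and any $m$, the score vectors of obviously manipulable rules lie in finitely many hyperplanes.
\end{corollary}

\begin{proof}
Let $n\geq m$. Let all agents other than $i$ rank $x_m$ first, with $m-1$ of them rotating the remaining alternatives cyclically through positions $2,\ldots,m$. This gives
\[
\mu_m\geq s_m+(m-1)s_1-(s_1+s_2+\cdots+s_m)=\sum_{k=2}^{m-1}(s_1-s_k)\geq0.
\]
If $\mu_m>0$, condition (i) of Theorem \ref{th:scoring} holds. If $\mu_m=0$, then $s_1=\cdots=s_{m-1}$, so $\HH$ is symmetric and (ii) holds.

Let $n\leq m-2$ and $s=(1,\ldots,1,0)$. At every profile at least two alternatives are ranked last by nobody. Hence $\mu_1=0$ and $\mu_m<0$, and $f^s$ is not NOM.

Let $n=m-1$ and $s=(1,\ldots,1,1-\delta,0)$, where $\frac1{m-1}<\delta<\frac1{m-2}$. When the other agents rank $x_m$ first, its total loss is $1$. Its $m-1$ rivals share $m-2$ losses of size $1$ and $m-1$ losses of size $\delta$, one of which agent $i$ gives to $x_{m-1}$. Suppose that each rival has total loss at least $1$. Some rival receives no loss of size $1$, so it must receive all those of size $\delta$, and it must be $x_{m-1}$. Each remaining rival then has total loss exactly $1$. This allocation is feasible, and it gives $x_{m-1}$ a loss greater than $1$. Hence $\mu_m=0$ and $\HH=\{\emptyset,\{m-1\}\}$, which is not symmetric.

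Finally, if $f^s$ is not NOM then some $\mu_j$ is zero. So $x_j$ ties with some $x_k$ at a profile where at least $n-1$ agents rank $x_j$ first. This is one of finitely many linear equations in $s$, and its coefficient on $s_1$ is at least $n-2>0$.
\end{proof}

\subsubsection{Complexity}

The margins in Theorem \ref{th:scoring} are defined by an optimization problem. The next result shows that this difficulty belongs to NOM itself.

\begin{theorem}\label{th:hard}
Given $n$ and an integer score vector $s$ written in binary, deciding whether $f^s$ is NOM is coNP-hard, even when $m=4n$.
\end{theorem}

\begin{remark}\label{rem:konig}
When the other agents rank $x_j$ first, they distribute $n-1$ copies of each of $\ell_2,\ldots,\ell_m$ among the rivals of $x_j$, giving $n-1$ losses to each rival. Every such distribution arises from some $P_{-i}$. Indeed, it defines a regular bipartite multigraph between positions and rivals, which splits into $n-1$ perfect matchings by K\H{o}nig's theorem. A partial distribution with at most $n-1$ losses per rival can always be completed.
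\end{remark}

\begin{proof}[Proof of Theorem \ref{th:hard}]
We reduce from \textsc{Partition} \citep{karp}: given positive integers $a_1,\ldots,a_k$ with sum $2\alpha$, decide whether some of them sum to $\alpha$. We may assume that $k\geq5$ and that $\alpha$ is an integer. Put $n=k+1$, $m=4n$, $b=2\alpha n+1$ and $M=b^{k+1}$. Define
\[
u_r=M+b^r+a_r,\qquad v_r=M+b^r\quad(1\leq r\leq k),\qquad \tau=kM+\sum_{r=1}^k b^r+\alpha.
\]
Call the $u_r$ and $v_r$ \emph{small}. They lie strictly between $M$ and $2M$, and they sum to $2\tau$. Let the vector of losses consist of $2k+2$ zeros, the $2k$ small numbers in increasing order, and the two \emph{large} numbers $\tau$ and $\tau+1$. It can be written down in polynomial time.

Adding at most $n$ small numbers, repetitions allowed, produces no carries in base $b$. So such a sum equals $\tau$ only if it uses exactly one of $u_r,v_r$ for each $r$, and the $a_r$ that appear solve the instance.

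\medskip\noindent\textbf{Claim 1: $\mu_{m-2}>0$.} When the others rank $x_{m-2}$ first, its total loss is below $2M$. They distribute $2k^2\geq2(4k+3)$ small losses, so they can give two to each of its $4k+3$ rivals.

\medskip\noindent\textbf{Claim 2: $\mu_{m-1}\leq0$, with equality if and only if the instance has a solution.} When the others rank $x_{m-1}$ first, its total loss is $\tau$. Counting agent $i$'s ranking, its $4n-1$ rivals receive $2n-1$ large losses, and small losses of total size $2n\tau$. At least $2n$ rivals receive no large loss, so one of them has total loss at most $\tau$. Thus $\mu_{m-1}\leq0$. If equality holds, then at an optimal profile these rivals have total loss exactly $\tau$, which yields a solution.

Conversely, a solution splits the small numbers into two bundles, each with $k$ elements and sum $\tau$. Distribute the losses of the other agents as follows. Each of the $2k$ rivals that has a small loss from agent $i$ receives the remaining $k-1$ elements of the bundle containing it. Two of the $2k+2$ rivals with zero loss from $i$ receive one full bundle each, using both bundles. The other $2k=2(n-1)$ receive one large loss each. The last rival, $x_m$, already has loss $\tau+1$. This uses exactly $n-1$ copies of every non-zero loss and gives at most $n-1$ of them to any rival. By Remark \ref{rem:konig}, $\mu_{m-1}\geq0$.

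\medskip
If the instance has a solution, then $\mu_{m-1}=0>\mu_m$ and $f^s$ is not NOM. If it has none, then $\mu_{m-2}>0>\mu_{m-1}$, so no margin is zero and $f^s$ is NOM.
\end{proof}

\subsection{Qualified Majorities}\label{sub:majority}

Let $1\leq q\leq n$. A rule satisfies the \emph{$q$-majority criterion} if it selects $x$ whenever at least $q$ agents rank $x$ first. Theorem \ref{th:main} turns the compatibility of this criterion with NOMG into a question about cores, to which two classical arguments apply: cyclic profiles \citep{greenberg} and proportional vetoes \citep{moulinveto,mp}.

\begin{theorem}\label{th:majority}
There is a NOMG rule satisfying the $q$-majority criterion if and only if $q>n(m-1)/m$. In that case there is an anonymous one.
\end{theorem}

\begin{proof}
($\Longrightarrow$) Suppose that $q\leq n(m-1)/m$, so that $n-q\geq\lceil n/m\rceil$. Identify $X$ with $\mathbb{Z}_m$. Split $N$ into possibly empty groups $N_x$, $x\in X$, of size at most $n-q$. Let the members of $N_x$ report $(x,x+1,\ldots,x-1)$. For each $x$, the coalition $S=N\setminus N_x$ has at least $q$ members, all of whom prefer $x-1$ to $x$. Under the criterion, $L(x,P_S)\subseteq X\setminus\{x-1\}\in\V^f_S$. If $f$ is NOMG, \eqref{eq:strong} gives $f(P)\neq x$ for every $x$, which is impossible.

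\noindent($\Longleftarrow$) Since $1/m>1-q/n$, we can choose weights $\lambda_x>1-q/n$ that sum to $1$ and such that $n\lambda(A)$ is not an integer for any $A\neq\emptyset,X$. Here $\lambda(A)=\sum_{x\in A}\lambda_x$. Let $\V_S=\{A:\lambda(A)<|S|/n\}$.

We claim that $D(P)\neq X$. Let the agents, one after another, each consume $1/n$ units of weight, always from their worst alternative that has some weight left. Let $x$ be the last alternative to be exhausted. Agent $i$ consumes only from $L(x,P_i)$. Hence $\lambda(L(x,P_S))\geq|S|/n$ for each $S$, and $x\notin D(P)$.

Let $f(P)$ be the first element of $X\setminus D(P)$ in a fixed order. This rule is anonymous. Coalition $S$ vetoes any $A\in\V_S$ by ranking it at the bottom. If $A\notin\V_S$ and $A\neq X$, then $\lambda(A)>|S|/n$. In that case $N\setminus S$ can veto $X\setminus A$, so $S$ cannot veto $A$. Thus $\V^f=\V$. Now \eqref{eq:strong} holds by the definition of $D$, and $f$ is NOMG.

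Finally, suppose that all members of $S$ rank $x$ first and $|S|\geq q$. For each $y\neq x$ we have $\lambda(L(y,P_S))\leq1-\lambda_x<|S|/n$, so $y\in D(P)$. Hence $f(P)=x$.
\end{proof}

For a strict majority, $q=\lfloor n/2\rfloor+1$, and $n,m\geq3$, the inequality holds only at $(n,m)=(4,3)$. This recovers the impossibility result of \citet{abf} and explains its single exception.

\section{Final Remarks}\label{sec:final}

Table \ref{tab:summary} collects the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|c|}
\hline
Any rule & NOM $\Longleftrightarrow$ $\SV^f_i=\V^f_i$ and best attainable never vetoed & Th.~\ref{th:main}\\
 & NOMG $\Longleftrightarrow$ $\SV^f_S=\V^f_S$ for all $S$ & Th.~\ref{th:main}\\
\hline
Veto structures & all attained by NOM rules ($m\geq3$; efficient if $m\geq4$) & Th.~\ref{th:power}\\
 & attained by a NOMG rule $\Longleftrightarrow$ closed ($m\geq4$) & Th.~\ref{th:power}\\
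\hline
Scoring rules & NOM $\Longleftrightarrow$ no zero margin, or $\mu_m=0$ and $\HH$ symmetric & Th.~\ref{th:scoring}\\
 & all NOM $\Longleftrightarrow$ $n\geq m$ & Cor.~\ref{cor:threshold}\\
 & deciding NOM is coNP-hard & Th.~\ref{th:hard}\\
\hline
$q$-majority & compatible with NOMG $\Longleftrightarrow$ $q>n(m-1)/m$ & Th.~\ref{th:majority}\\
\hline
\end{tabular}
\caption{\emph{Overview of the characterizations.}}\label{tab:summary}
\end{table}

We close with three comments. First, the proof of part (i) of Theorem \ref{th:main} uses no richness of the domain. It applies to any domain of preferences over a finite set, including preferences with indifferences, provided each option set is asked to contain \emph{some} best element of the range.

Second, condition (i) of Theorem \ref{th:scoring} gives NOM under any way of breaking ties. Obvious manipulations of scoring rules therefore arise only from positions in which an alternative can tie for first place but cannot win outright.

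Third, one case of Theorem \ref{th:power} remains open. For exactly three alternatives, we have not determined whether every veto structure is attained by an \emph{efficient} NOM rule, nor whether every closed one is attained by a NOMG rule. Closedness is still necessary for the latter, and Corollary \ref{cor:individual} settles the former when only individual vetoes are prescribed.

\end{document}
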